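# How heavy can a buffer gas be? Raising and bounding the critical mass ratio of a Paul trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an ion that undergoes Langevin collisions with a uniform gas in an arbitrary time-dependent electric quadrupole field. In the usual linear Paul trap the ion's mean energy diverges above an atom-to-ion mass ratio of about 1.30. We construct periodic fields that keep it finite for every ratio below $27-18\sqrt2\simeq1.544$. We then prove that no radial waveform in a linear trap succeeds at a ratio of $3/2$ or more, and that no quadrupole field at all succeeds at $7/3$ or more. The results hold at every collision rate.

## 1. Introduction

A cold neutral gas can cool ions whose level structure rules out laser cooling. In a Paul trap, however, collisions also draw energy from the radiofrequency (RF) drive. Which effect prevails depends on the mass ratio $\xi=m_{at}/m_{ion}$, as reviewed by Sias and Köhl [1].

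Major and Dehmelt [2] placed the onset of runaway heating at $\xi\simeq1$. Later work showed that the energy distribution has a power-law tail, so two thresholds must be distinguished. The values 1.55 and 2.17 quoted in [1] come from simulations [3,4] and concern the loss of a normalizable distribution. The mean energy diverges earlier, at $\xi\simeq1.24$ in an example of [4]. This second threshold is the *critical mass ratio* of the present paper.

Chen, Sullivan and Hudson [5] calculated it for a sinusoidally driven linear trap. Their result is largest for a weak drive, where it tends to $(\sqrt{13}-1)/2\simeq1.303$. Höltkemeier *et al.* [6] estimated about 1.4 numerically and 1.5 by an approximate argument. Larger ratios are possible with multipole traps or localized gases [6,7]. For light atoms, simulations of digital and rotating quadrupole drives gave nearly the same energies as the standard drive [8].

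Can a different quadrupole field raise the critical mass ratio in a uniform gas, and if so, is there a limit? We answer both questions for the model of Section 2, in which $K(t)$ is the curvature matrix of the trap.

**Theorem 1.** *For every $\xi<27-18\sqrt2$ and every collision rate there is a periodic $K(t)$ for which the second moments of position and velocity converge exponentially to a finite periodic state.*

**Theorem 2.** *Suppose that $z$ is always a principal axis of $K(t)$ and that $K_{zz}(t)\ge0$. If $\xi\ge3/2$, the second moments are unbounded in time.*

**Theorem 3.** *If $\xi\ge7/3$, the second moments are unbounded in time for every $K(t)$.*

Theorem 2 covers linear traps with any radial waveform, so the field of Theorem 1 outperforms all of them. Theorem 3 allows any geometry, rotating axes and aperiodic drives. We know of no earlier bound that is independent of the waveform.

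We first derive the equations for the second moments. Next we build the field of Theorem 1, and then we prove the two limits. We close with the questions that remain open.

## 2. Basic theory of an ion in a buffer gas

Between collisions the ion obeys $\ddot{\mathbf r}=-K(t)\mathbf r$. The symmetric matrix $K$ is bounded and piecewise continuous, and Laplace's equation requires
$$\operatorname{tr}K(t)=0 .$$
As in [4,5], collisions are instantaneous, elastic and isotropic, and they occur at the energy-independent Langevin rate $\Gamma>0$. Each one changes the ion's velocity by
$$\Delta\mathbf v=\beta\,\big(|\mathbf v-\mathbf v_{at}|\,\mathbf n-(\mathbf v-\mathbf v_{at})\big),\qquad \beta=\frac{\xi}{1+\xi}.$$
Here $\mathbf n$ is uniform on the unit sphere, and $\mathbf v_{at}$ is thermal at a temperature $T>0$. For a given $\mathbf v$,
$$\langle\Delta\mathbf v\rangle=-\beta\mathbf v,\qquad \langle\Delta\mathbf v\Delta\mathbf v^T\rangle=\beta^2\Big[\mathbf v\mathbf v^T+\Big(\frac{|\mathbf v|^2}{3}+\frac{2k_BT}{m_{at}}\Big)I\Big].$$

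The second moments therefore obey closed equations, as is familiar for this collision law [5,9]. We take $1/(\beta\Gamma)$ as the unit of time and write $X=\langle\mathbf r\mathbf r^T\rangle$, $C=\langle\mathbf v\mathbf r^T\rangle$ and $V=\langle\mathbf v\mathbf v^T\rangle$. Then, exactly,
$$\dot X=C+C^T,\qquad \dot C=V-KX-C,\qquad \dot V=-KC^T-CK-2V+N, \tag{1}$$
$$N=\mathcal N(V)+n_0I,\qquad \mathcal N(V)=\beta\big(V+\tfrac13(\operatorname{tr}V)I\big),$$
where $n_0>0$ is proportional to $T$. We denote the full $6\times6$ moment matrix by $\Sigma$.

The map $\mathcal N$ preserves the order of symmetric matrices, and hence so does the evolution (1). In particular, adding a positive semidefinite term to $N$ can only increase $\Sigma$.

As in beam optics, we separate the flow of the ensemble from its velocity spread by setting $S=CX^{-1}$ and $W=V-SXS^T$. Substitution in (1) gives
$$\dot X=SX+XS^T,\qquad \dot S=WX^{-1}-K-S-S^2,\qquad \dot W=-SW-WS^T-2W+N. \tag{2}$$

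## 3. Building a trap for heavier atoms

The construction rests on the fact that the axial mode of a linear trap has no micromotion. If this mode is kept hotter than the radial ones, it loses phase-space volume to the gas faster than they gain it. This cannot continue indefinitely, because the ensemble becomes less and less elongated. We restore the elongation with the RF switched off.

The cycle has three stages: a slow shear, a fast radial squeeze, and cooling. To show that it contracts $\Sigma$, we set $n_0=0$ until the last step.

### 3.1 The averaged dynamics

In a stage of duration $t_s$, starting at $t_0$, we apply
$$K=\operatorname{diag}\big(-\tfrac\kappa2-\dot g,\ -\tfrac\kappa2+\dot g,\ \kappa\big),\qquad g=\sqrt2\,\omega(t)\sin\frac{2\pi n(t-t_0)}{t_s},$$
with $\kappa$ constant and $\omega$ smooth. We use the velocity $\mathbf v-\operatorname{diag}(g,-g,0)\mathbf r$, which equals $\mathbf v$ at both ends of the stage.

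In this variable $\dot g$ drops out of (1), and the coefficients are polynomials of degree at most two in $g$. They are bounded uniformly in $n$. As $n\to\infty$, the time integrals of $g$ and $g^2-\omega^2$ tend uniformly to zero. Integration by parts and Gronwall's inequality then show that the propagator converges to that of the averaged equations.

For axially symmetric states, with $j=\perp,z$, these equations are
$$\dot X_j=2C_j,\qquad \dot C_j=U_j-k_jX_j-C_j,\qquad \dot U_j=-2k_jC_j-2U_j+N_j, \tag{3}$$
where $U_j$ is the mean square of the new velocity and
$$k_z=\kappa,\quad k_\perp=\omega^2-\tfrac\kappa2,\quad V_z=U_z,\quad V_\perp=U_\perp+\omega^2X_\perp,\quad N_j=\beta\Big(V_j+\frac{2V_\perp+V_z}{3}\Big).$$
With $S_j=C_j/X_j$ and $W_j=U_j-S_j^2X_j$, they take the form
$$\dot X_j=2S_jX_j,\qquad \dot S_j=\frac{W_j}{X_j}-k_j-S_j-S_j^2,\qquad \frac{d}{dt}\ln(X_jW_j)=-2+\frac{N_j}{W_j}. \tag{4}$$

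We write $[X_\perp,U_\perp;X_z,U_z]$ for a state with $C_j=0$. The symbol $\lesssim$ denotes matrix order up to a constant that is independent of the duration $L$ of the cooling stage.

### 3.2 The cooling stage

If $V_\perp=2W_\perp$ and $V_z=W_z=\sqrt2\,W_\perp$, the growth rates in the last equation of (4) are
$$\lambda_\perp^0=-2+\beta\Big(2+\frac{4+\sqrt2}{3}\Big),\qquad \lambda_z^0=-2+\beta\Big(1+\frac{4+\sqrt2}{3\sqrt2}\Big).$$
They satisfy $\lambda_\perp^0>\lambda_z^0$ and
$$2\lambda_\perp^0+\lambda_z^0=-6+\beta\Big(8+\frac{4\sqrt2}{3}\Big).$$
This sum is negative precisely when $\xi<27-18\sqrt2$. We can therefore fix $\lambda_j>\lambda_j^0$ with $\lambda_\perp>\lambda_z$ and $2\lambda_\perp+\lambda_z<0$.

On $-L\le t\le0$, consider the trajectory
$$X_z=e^{\lambda_zt/2},\qquad X_\perp=P^{-2}e^{(\lambda_\perp-\lambda_z/2)t},\qquad W_z=\sqrt2\,W_\perp=P^2X_z,$$
where $P$ is a large constant. Both $S_j$ are constant and $X_jW_j\propto e^{\lambda_jt}$. The second equation of (4) holds if we choose
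$$\kappa=P^2-S_z-S_z^2,\qquad \omega^2=\frac{W_\perp}{X_\perp}+\frac\kappa2-S_\perp-S_\perp^2 .$$

Since $W_\perp/X_\perp\ge P^4/\sqrt2$, we have $\omega^2>0$ for large $P$. Moreover $V_\perp/W_\perp=2+O(P^{-2})$ and $V_z/W_z=1+O(P^{-2})$, uniformly in $t$ and $L$. We fix $P$ so large that $\lambda_j\ge-2+N_j/W_j$.

The trajectory then solves (4) with an extra nonnegative source in $N_j$. It therefore dominates every true solution that starts below it. Its final state $\Sigma_*$ is positive definite and independent of $L$.

Set
$$J=e^{-\lambda_\perp L/2},\qquad R=e^{(\lambda_\perp-\lambda_z)L/2}>1 .$$
Because $S_j^2X_j/W_j$ is bounded, the initial state is $\gtrsim J\,[R^{-1},R;R,R]$. The cooling stage thus acts as
$$[R^{-1},R;R,R]\ \longmapsto\ \lesssim J^{-1}\Sigma_* . \tag{5}$$

### 3.3 The radial squeeze

We start from $[1,1;R,1]$ and take $\kappa=0$ and $\omega=1/(1-t)$ until $\omega=R$. This stage lasts less than one time unit. Consider the Ermakov–Lewis invariant [10] of the collisionless motion,
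$$\mathcal I=\omega X_\perp+U_\perp/\omega+C_\perp .$$
It lies between $\frac12$ and $\frac32$ times $\omega X_\perp+U_\perp/\omega=V_\perp/\omega$. From (3) and $\dot\omega=\omega^2$,
$$\dot{\mathcal I}=-\frac{2U_\perp}{\omega}-C_\perp+\frac{N_\perp}{\omega},\qquad \frac{d}{dt}\frac{V_z}{\omega}\le\frac{N_z}{\omega}.$$

Both right-hand sides are at most a constant times $\mathcal I+V_z/\omega$. By Gronwall's inequality this sum stays bounded, independently of $R$. In addition $d\sqrt{X_z}/dt\le\sqrt{V_z}\lesssim\sqrt R$. Hence
$$[1,1;R,1]\ \longmapsto\ \lesssim[R^{-1},R;R,R]. \tag{6}$$

### 3.4 The slow shear

We now set $\omega=0$ and $\kappa=-2\varepsilon$ for a time $\ln R/(6\varepsilon)$. The generator of (3) has the form $\mathcal L_0+\varepsilon\mathcal L_1$.

The kernel of $\mathcal L_0$ consists of the states $[X_\perp,0;X_z,0]$. Its four other eigenvalues are $-1$, $-1$, $\beta-2$ and $2\beta-2$, all negative. Let $\mathcal P$ be the spectral projection onto the kernel. First-order perturbation theory for the semisimple eigenvalue zero gives
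$$\lim_{\varepsilon\to0}e^{(\mathcal L_0+\varepsilon\mathcal L_1)t/\varepsilon}=e^{t\,\mathcal P\mathcal L_1\mathcal P}\,\mathcal P\qquad(t>0).$$

On the kernel, the perturbation produces $\dot C_j=-k_jX_j$, and $\mathcal P$ converts a state containing only $C_j$ into $X_j=2C_j$. The slow dynamics is therefore $\dot X_j=-2k_jX_j$. Over the stage it multiplies $X_\perp$ by $R^{-1/3}$ and $X_z$ by $R^{2/3}$.

The state $\mathcal P\Sigma_*$ does not depend on $L$. For each $L$ we can thus take $\varepsilon$ small enough that
$$\Sigma_*\ \longmapsto\ \lesssim R^{-1/3}\,[1,1;R,1]. \tag{7}$$

### 3.5 Closing the cycle

Composing (7), (6) and (5), one period maps $\Sigma_*$ to a state
$$\lesssim R^{-1/3}J^{-1}\Sigma_*=e^{(2\lambda_\perp+\lambda_z)L/6}\,\Sigma_* .$$
We choose $L$ so that the result is below $\frac12\Sigma_*$. We then choose $n$ so large that the exact one-period propagator $\mathcal U$ satisfies $\mathcal U\Sigma_*\le\frac34\Sigma_*$.

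Every symmetric matrix lies between two multiples of $\Sigma_*$, and $\mathcal U$ preserves order. Its powers therefore decay exponentially. When $n_0$ is restored, every solution of (1) converges to a unique finite periodic solution. This proves Theorem 1.

## 4. Limits set by Laplace's equation

Why can such cycles not be improved indefinitely? Define $D=\det X$, $\sigma=\operatorname{tr}S$ and $\Pi=\operatorname{tr}(WX^{-1})$. Equation (2) gives
$$\dot D=2\sigma D,\qquad \dot\sigma=\Pi-\sigma-\operatorname{tr}S^2 . \tag{8}$$
The trap field has disappeared. This is a dynamical form of Earnshaw's theorem, of the same type as the Raychaudhuri equation [11]. The spreading term $\Pi$ can be balanced only by the flow $S$, and collisions turn that flow into heat.

### 4.1 A quantity that must grow

Suppose that $\Sigma(t)$ is bounded. It is then also bounded below by a positive multiple of the identity for $t\ge1$. Indeed, during a short interval $t_1$ the thermal source contributes
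$$n_0\begin{pmatrix}t_1^3/3&t_1^2/2\\ t_1^2/2&t_1\end{pmatrix}\otimes I,$$
with relative corrections $O(t_1)$ that are uniform because $K$ is bounded. Thus $X$, $W$, their inverses and $S$ are all bounded.

We will construct a bounded function $F$ that is a positive multiple of
$$b=f+c\,(\sigma+\tfrac12),\qquad f>0,\quad c>0,$$
and satisfies $\dot F\ge\text{const}>0$ whenever $b>0$. Since $D$ is bounded below, (8) forces $\sigma>-\frac12$ at some time $t\ge1$. From then on $F$ remains positive and grows at least linearly, which is a contradiction.

To compute $\dot F$ at a given instant, we change coordinates by a constant matrix $M$ so that $X=I$ and $W=\operatorname{diag}(a_j)$. The $a_j$ are the eigenvalues of $WX^{-1}$. Put $d_j=S_{jj}$. By (2), symmetric polynomials in the $a_j$ can be differentiated with the rule
$$\dot a_j=-(4d_j+2)a_j+N_{jj}. \tag{9}$$

In these coordinates, with $G=MM^T$,
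$$N=\mathcal N(W)+\mathcal N(SS^T)+n_0G,\qquad \mathcal N(V)=\beta\big[V+\tfrac13\operatorname{tr}(G^{-1}V)\,G\big].$$
Let $\|\cdot\|_2$ be the Frobenius norm and $\|\cdot\|_1$ the sum of the singular values. The matrix Hölder inequality gives $\|\Lambda^{1/2}B\|_1\le\|\Lambda^{1/2}G^{1/2}\|_2\,\|G^{-1/2}B\|_2$. Hence, for every diagonal $\Lambda\ge0$,
$$\operatorname{tr}\big[\Lambda\,\mathcal N(BB^T)\big]\ge\beta\,Q(\Lambda^{1/2}B),\qquad Q(B)=\|B\|_2^2+\tfrac13\|B\|_1^2 . \tag{10}$$

Below, each $N_{jj}$ enters $\dot F$ with a positive weight that is bounded away from zero. The matrix $G$ has the eigenvalues of the original $X^{-1}$, so the term $n_0G$ supplies the required positive constant. It remains to prove $\dot F\ge0$ without this term. Since $\mathcal N$ increases with $\beta$, it suffices to treat the smallest $\beta$ allowed in each theorem.

### 4.2 Linear traps

Under the hypothesis of Theorem 2, the transverse $2\times2$ blocks obey (1) with an extra positive term in $N$. The equation for $\dot\sigma$ gains the term $K_{zz}\ge0$. We apply Section 4.1 to these blocks, with $\beta=3/5$ and
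$$f=\sqrt{a_1a_2},\qquad F=D\big[f+\tfrac12(\sigma+\tfrac12)\big].$$

The matrix $\Lambda=\operatorname{diag}(f/a_j)$ has unit determinant. Therefore $Q(\Lambda^{1/2}W^{1/2})=\frac{10}3f$ and $Q(\Lambda^{1/2}S)\ge\frac{10}3|\det S|$. Equations (9) and (10) give
$$\dot f\ge-2f\sigma-f+|\det S| .$$
Using $\operatorname{tr}S^2=\sigma^2-2\det S$ and $\Pi\ge2f$, we obtain
$$\dot F/D\ge\tfrac12\sigma^2+\big(\tfrac12\Pi-f\big)+\big(|\det S|+\det S\big)\ge0 .$$
This proves Theorem 2.

### 4.3 Arbitrary quadrupole fields

We now take $\beta=7/10$ and define
$$f=\sqrt{a_1a_2+a_1a_3+a_2a_3},\qquad u=\frac{a_1a_2a_3}{f^2},\qquad c=\frac{23\beta}{30}=\frac{161}{300},\qquad \rho=\frac{6\sqrt3}{c},$$
$$F=D\,\sqrt{1+\rho u}\;b .$$

We will use the abbreviations
$$h_j=\frac{u}{a_j},\qquad \ell_j=\frac{\Pi-a_j}{f},\qquad \tau=\sum_jh_jd_j,\qquad Z=\frac{b}{1+\rho u},\qquad Y=\rho uZ .$$
They satisfy $\sum_jh_j=1$, $a_j\ell_j=f(1-h_j)$ and $Y+Z=b$. The derivatives of $f$ and $u$ are $\partial f/\partial a_j=\ell_j/2$ and $\partial u/\partial a_j=h_j^2$. For $i\ne j$, with $k$ the third index,
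$$\ell_i\ell_j=1+a_k^2/f^2\ge1 .$$

Let $E=\dot F/(D\sqrt{1+\rho u})=2\sigma b+\dot f+c\dot\sigma+\frac12\rho Z\dot u$, and put $\delta=f-Y$. Equations (8) and (9) give
$$E=2c\sigma^2-c\operatorname{tr}S^2+2\delta\tau+c\Pi-2f-Y+\tfrac12\sum_j(\ell_j+\rho Zh_j^2)N_{jj}. \tag{11}$$
We assume $b>0$, so that $Y,Z>0$, and bound the last sum in three parts.

*The contribution of $W$.* We have $(\ell_j+\rho Zh_j^2)a_j=f(1-h_j)+Yh_j$. By concavity, the square roots of these three numbers add up to at least $2\sqrt f+\sqrt Y$. By (10), this part is at least
$$\tfrac\beta2\big[2f+Y+\tfrac13(2\sqrt f+\sqrt Y)^2\big].$$

*The contribution of $S$ with weights $\rho Zh_j^2$.* For $B=\operatorname{diag}(h_j)S$ we have $\operatorname{tr}B=\tau$. Hence $\|B\|_2^2\ge\tau^2/3$ and $\|B\|_1^2\ge\tau^2$. This part is at least $\alpha Z\tau^2$, where
$$\alpha=\beta\rho/3=60\sqrt3/23>4.5 .$$

*The contribution of $S$ with weights $\ell_j$.* Let $B=\operatorname{diag}(\sqrt{\ell_j})S$. Since $\ell_i\ell_j\ge1$,
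$$\|B\|_2^2\ge\tfrac9{10}\operatorname{tr}S^2+q,\qquad q=\sum_j\big(\ell_j-\tfrac9{10}\big)d_j^2 .$$
Also $\|B\|_1^2=\|B\|_2^2+2\|\wedge^2B\|_1$, where $\wedge^2B$ is the matrix of $2\times2$ minors. The norm $\|\wedge^2B\|_1$ is at least the sum of the moduli of the principal minors of $B$. Each of these is at least the modulus of the corresponding minor of $S$. The principal minors of $S$ sum to $(\sigma^2-\operatorname{tr}S^2)/2$, so
$$Q(B)\ge\tfrac43\|B\|_2^2+\tfrac13(\operatorname{tr}S^2-\sigma^2)\ge\tfrac{23}{15}\operatorname{tr}S^2+\tfrac43q-\tfrac13\sigma^2 .$$
Our choice of $c$ makes this part cancel the term $-c\operatorname{tr}S^2$ in (11).

Collecting the three parts, with $\chi=\Pi/f$ and $s=Y/f$, we find
$$E\ge E_0+2\delta\tau+\alpha Z\tau^2+A, \tag{12}$$
$$E_0=f\big(c\chi-\tfrac56-\tfrac8{15}s+\tfrac7{15}\sqrt s\big),\qquad A=\tfrac7{15}\big(q+\tfrac{41}{20}\sigma^2\big).$$
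In Section 4.4 we prove that
$$A\ge\sigma^2/3\qquad\text{and}\qquad A\ge2c\,\sigma\tau . \tag{13}$$

Set $\eta=u/f$ and $\zeta=3\sqrt3\,\eta$. Maclaurin's inequalities give $\chi\ge\sqrt3$ and $\zeta\le1$. Schur's inequality reads $\chi^3-4\chi+9\eta\ge0$. For $\chi\le2$ it gives $2-\chi\le9\eta/(3+2\sqrt3)$, so in all cases
$$\chi\ge2-(2-\sqrt3)\zeta . \tag{14}$$
The definitions also give
$$s=2\zeta Z/c,\qquad \delta=Z-\tfrac c2-c\sigma,\qquad 2c-\tfrac56=0.24,\qquad \sqrt3\,c-\tfrac9{10}>0.029 . \tag{15}$$

**The case $s\le1$.** Here $\delta\ge0$. Since $\sqrt s\ge s$, we have $E_0\ge f(c\chi-\frac56-\frac s{15})>0$. By (15) we can write $\delta=\delta_1+\delta_2$ with
$$0\le\delta_1\le\max(Z-\tfrac c2,0),\qquad 0\le\delta_2\le c\max(-\sigma,0).$$
The term $2\delta_2\tau$ can be negative only if $\sigma$ and $\tau$ are both negative. It is then at least $-2c\sigma\tau$. Thus $2\delta_2\tau+A\ge0$ by (13), and $E\ge0$ if $\delta_1=0$.

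If $\delta_1>0$, then $Z>c/2$ and hence $\zeta\le s$. Equation (14) now yields $E_0\ge0.24f(1-s)\ge0.24\,\delta_1$. Since $Z\ge\delta_1$,
$$E\ge\delta_1\,(0.24+2\tau+\alpha\tau^2)\ge0,$$
because $0.24\,\alpha>1$.

**The case $s=1+\Delta$ with $\Delta>0$.** Here $\delta=-f\Delta$ and $Z\ge cs/2$. With $\varphi=f/c$, equation (15) gives $\sigma\ge\Delta(\varphi+\frac12)$. Completing the square in $\tau$ and using (13),
$$2\delta\tau+\alpha Z\tau^2+A\ge\Delta^2\Big[\tfrac13(\varphi+\tfrac12)^2-\frac{2c}{\alpha}\varphi^2\Big].$$
Since $2c/\alpha<0.24$, the bracket is at least
$$0.09\varphi^2+\tfrac13\varphi+\tfrac1{12}\ge\tfrac12\varphi\ge0.93f .$$
The inequality $\sqrt s\ge1+\Delta/2-\Delta^2/8$ gives $E_0\ge f(0.029-0.3\Delta-\frac7{120}\Delta^2)$. Altogether
$$E\ge f\,(0.029-0.3\Delta+0.87\Delta^2)>0,$$
since the discriminant is negative.

### 4.4 Two quadratic inequalities

It remains to prove (13). The numbers $\hat a_j=a_j/f$ have elementary symmetric functions $\chi$, $1$ and $\eta$. With $\{j,k,l\}=\{1,2,3\}$ we have $\ell_j=\chi-\hat a_j$ and $h_j=\hat a_k\hat a_l$.

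Put $q_j=\ell_j-0.9$ and $y=\chi-1.8$. All decimals in the following identities are exact. Expanding in symmetric functions gives $\sum_jq_j=2\chi-2.7>0$ and
$$\begin{aligned}
H_0&=q_1q_2+q_1q_3+q_2q_3=y^2+0.19,\\
H_1&=q_1q_2q_3=-0.9y^2-0.62y+0.171-\eta,\\
H_2&=\textstyle\sum_jh_jq_kq_l=0.19-0.9y+\eta\,(y-0.9),\\
H_3&=\textstyle\sum_j(h_k-h_l)^2q_j=y-\eta\,(2y^2+1.8y-0.24).
\end{aligned}$$

Since $H_0>0$ and $\sum_jq_j>0$, the form $q$ is positive definite on the plane $\sigma=0$. This proves (13) on that plane. By homogeneity we may otherwise take $\sigma=1$. A Lagrange multiplier gives, for any real $\mu$,
$$\min_{\sigma=1}\,(q-\mu\tau)=\frac{H_1-\mu H_2-\mu^2H_3/4}{H_0}.$$

For $\mu=0$, the bound $\eta\le1/(3\sqrt3)$ gives
$$H_1+\tfrac43H_0\ge\tfrac{13}{30}y^2-0.62y+0.23>0 .$$
Thus $q\ge-\frac43\sigma^2$, and $A\ge\frac{301}{900}\sigma^2\ge\sigma^2/3$.

For $\mu=2.3$,
$$\begin{aligned}2.05H_0+H_1-2.3H_2-1.3225H_3={}&(1.15y^2+0.1275y+0.1235)\\&+\eta\,(2.645y^2+0.0805y+0.7526).\end{aligned}$$
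Both quadratics have negative discriminant. Thus $q+2.05\sigma^2\ge2.3\sigma\tau$, which is $A\ge2c\sigma\tau$. This completes the proof of Theorem 3.

### 4.5 Consequences for the ion's energy

Suppose the trap confines the ion under friction alone, meaning that $\ddot{\mathbf r}+\dot{\mathbf r}+K\mathbf r=0$ is uniformly exponentially stable. A bounded $V$ would then give a bounded $N$, and hence a bounded $\Sigma$. In such a trap, Theorems 2 and 3 say that the mean *kinetic* energy is unbounded.

Stray uniform fields cannot help. In their presence the covariances obey (1) with one more positive term in $N$, and both proofs apply unchanged.

## 5. Outlook

Let $\xi_*$ be the supremum of the mass ratios for which some electric quadrupole field keeps the second moments bounded in a uniform gas. We have shown that
$$27-18\sqrt2\ \le\ \xi_*\ \le\ \tfrac73 .$$
The standard linear trap is therefore not optimal, and no choice of waveform removes the critical mass ratio. By Theorem 2, any field that reaches $\xi=3/2$ must at times deconfine the axial direction or couple it to the radial motion.

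We have not determined $\xi_*$. The ratio $W_z/W_\perp=\sqrt2$ minimizes the volume growth rate of the cooling stage. We conjecture that the lower bound is exact, but we have no proof.

Theorem 1 is an existence result. Its waveform is matched to the collision rate, it may require a very large dynamic range, and it need not confine the ion without the gas. The model also omits the finite duration of a collision, which matters at the lowest energies [12]. It remains to be seen how much of the gain survives with limited voltages and a finite trap depth.

## References

1. C. Sias and M. Köhl, *Hybrid quantum systems of atoms and ions*, arXiv:1401.3188.
2. F. G. Major and H. G. Dehmelt, Phys. Rev. **170**, 91 (1968).
3. R. G. DeVoe, Phys. Rev. Lett. **102**, 063001 (2009).
4. C. Zipkes, L. Ratschbacher, C. Sias and M. Köhl, New J. Phys. **13**, 053020 (2011).
5. K. Chen, S. T. Sullivan and E. R. Hudson, Phys. Rev. Lett. **112**, 143009 (2014).
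6. B. Höltkemeier, P. Weckesser, H. López-Carrera and M. Weidemüller, Phys. Rev. Lett. **116**, 233003 (2016).
7. I. Rouse and S. Willitsch, arXiv:1811.12134.
8. E. Trimby, H. Hirzler, H. Fürst, A. Safavi-Naini, R. Gerritsma and R. S. Lous, arXiv:2109.15195.
9. D. E. Goeringer and L. A. Viehland, J. Phys. B **38**, 4027 (2005).
10. H. R. Lewis, Phys. Rev. Lett. **18**, 510 (1967).
11. A. Raychaudhuri, Phys. Rev. **98**, 1123 (1955).
12. M. Cetina, A. T. Grier and V. Vuletić, Phys. Rev. Lett. **109**, 253201 (2012).
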